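\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}\def\bS{{\mathbb S}}
\def\cC{{\mathcal C}}\def\cG{{\mathcal G}}\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}\def\cQ{{\mathcal Q}}\def\cR{{\mathcal R}}\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}\def\cW{{\mathcal W}}
\def\mfS{{\mathfrak S}}
\newcommand{\Sf}{\mathfrak S_{\mathrm{fin}}}
\newcommand{\Af}{\mathfrak A_{\mathrm{fin}}}
\newcommand{\PC}{\operatorname{PC}}
\newcommand{\PH}{\operatorname{PH}}
\newcommand{\PAff}{\operatorname{PAff}}
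\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\smallsetminus}
\newcommand{\I}{\mathopen{[}0,1\mathclose{[}}

\begin{document}

\title{Signatures of all degrees for piecewise continuous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\widehat{\PC^{\bowtie}}$ be the group of permutations of $\I$ with finitely many discontinuities. Lacourte extended the signature from the group $\Sf$ of finitely supported permutations to $\widehat{\PC^{\bowtie}}$. We show that every cohomology class of $\Sf$, of any degree, extends. The same holds in every dimension, for instance for the group of all semialgebraic bijections of a semialgebraic set.

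For $\widehat{\PC^{\bowtie}}$ we then show that the extension is unique: the quotient $\PC^{\bowtie}$ is acyclic, and $\Sf\to\widehat{\PC^{\bowtie}}$ is an isomorphism in integral homology. We prove this also for piecewise affine bijections of bounded polyhedra of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an infinite set and $\mfS(X)$ its permutation group. We write $\Sf$ for the subgroup of finitely supported permutations and $\Af$ for the subgroup of even ones. If $G$ is a subgroup of $\mfS(X)/\Sf$, then $\widehat G$ stands for its preimage in $\mfS(X)$. All groups are discrete. Homology has integer coefficients unless others are displayed, and a group is \emph{acyclic} if its homology vanishes in positive degrees.

The signature is a class in $H^1(\Sf;\ZZ/2\ZZ)$. The obstruction to extending it to $\widehat G$ is the Kapoudjian class of $G$ \cite[\S 8.C]{CorNear}. Take $X=\I$ and let $\widehat{\PC^{\bowtie}}$ be the group of permutations with finitely many discontinuities. Cornulier \cite{CorRea} proved that the projection $\widehat{\PC^{\bowtie}}\to\PC^{\bowtie}$ has no section, and asked whether the Kapoudjian class nevertheless vanishes. Lacourte \cite[Theorem 1.1]{Lac} proved that it does, by extending the signature to a homomorphism $\eps:\widehat{\PC^{\bowtie}}\to\ZZ/2\ZZ$.

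The signature is only the first of many classes. By the Barratt--Priddy--Quillen theorem, $\Sf$ has the homology of the base component $Q_0S^0$ of $QS^0=\varinjlim\Omega^nS^n$. Our aim is to extend all these classes at once, with no restriction on the dimension of $X$. In \S\ref{SubTame} we define \emph{tame sets} $X$ and their groups $\widehat{\PH}(X)$ of piecewise homeomorphisms, and we put $\PH(X)=\widehat{\PH}(X)/\Sf$. The main examples are:
\begin{enumerate}
\item[(a)] $X=\I$, with $\widehat{\PH}(X)=\widehat{\PC^{\bowtie}}$;
\item[(b)] an infinite set $X\subset\RR^n$ which is semialgebraic, or definable in some o-minimal expansion of the real field, with $\widehat{\PH}(X)$ containing all definable bijections of $X$;
\item[(c)] an infinite compact metrizable space $X$ homotopy equivalent to a finite complex, with $\widehat{\PH}(X)$ the group of permutations $f$ such that $f$ and $f^{-1}$ have finitely many discontinuities.
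\end{enumerate}

\begin{Thm}\label{ThmMain}
For every tame set $X$ there exists a map $\Phi:B\widehat{\PH}(X)\to Q_0S^0$ whose restriction to $B\Sf$ induces an isomorphism in homology.
\end{Thm}

We call $\Phi$ the \emph{total signature}.

\begin{Coro}\label{CorMain}
Let $X$ be a tame set and $G$ any subgroup of $\PH(X)$.
\begin{enumerate}
\item For every abelian group $A$ with trivial action and every $n$, the restriction $H^n(\widehat G;A)\to H^n(\Sf;A)$ is split surjective. In particular the Kapoudjian class of $G$ vanishes.
\item There is an isomorphism $H_*(\widehat G)\cong H_*(G\times\Sf)$.
\end{enumerate}
\end{Coro}

Lacourte's theorem is the case $X=\I$, $n=1$ of (1). For the group he considers we obtain a sharper statement in Section \ref{SecPC}. As in \cite{Lac}, we write $\PC^+$ for the subgroup of piecewise increasing elements of $\PC^{\bowtie}$.

\begin{Thm}\label{ThmPC}
The groups $\PC^{\bowtie}$ and $\PC^+$ are acyclic. The inclusions of $\Sf$ in $\widehat{\PC^{\bowtie}}$ and in $\widehat{\PC^+}$ induce isomorphisms in homology in all degrees.
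\end{Thm}

Thus every cohomology class of $\Sf$ with trivial coefficients has exactly one extension to $\widehat{\PC^{\bowtie}}$. Moreover every central extension of $\PC^{\bowtie}$ splits, and not only the one defining the Kapoudjian class.

Uniqueness fails for semialgebraic bijections (Remark \ref{RemSharp}). In Section \ref{SecAff} we show that it holds in all dimensions for piecewise affine ones. A \emph{polyhedral set} is a finite union of relatively open simplices in some $\RR^N$.

\begin{Thm}\label{ThmAff}
Let $X$ be an infinite polyhedral set and $\widehat{\PAff}(X)$ its group of piecewise affine bijections. Then $\widehat{\PAff}(X)/\Sf$ is acyclic, and $\Sf\to\widehat{\PAff}(X)$ induces an isomorphism in homology in all degrees.
\end{Thm}

The idea behind Theorem \ref{ThmMain} is that the Euler characteristic with compact support extends the cardinality of finite sets and is unchanged by cutting. We lift it from $\ZZ$ to $QS^0$ by means of Waldhausen's algebraic $K$-theory. The difficulty is that no partition of $X$ suits all elements of the group, so invariance under cutting has to be coherent. To achieve this we attach a category to each partition, and two functors, which cut and reglue, to each refinement. One composite of these functors is the identity, and the other becomes homotopic to the identity in $K$-theory.

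Lifting an Euler characteristic to a map of $K$-theory spectra is not a new idea. For complex varieties, Campbell \cite{Cam} gave a lift with values in Waldhausen's $A(*)$, which is the closest precedent of our construction. Campbell, Wolfson and Zakharevich \cite{CWZ} used lifts to the $K$-theory of rings to detect classes coming from finite sets. Kuijper \cite{Kui} lifted the Euler characteristic of o-minimal definable sets. We do not use these constructions, which concern algebraic or definable maps, whereas ours must handle arbitrary homeomorphisms of the pieces.

Theorems \ref{ThmPC} and \ref{ThmAff} rest on a theorem of Li \cite{Li} on topological full groups, which generalizes the acyclicity of Thompson's group $V$ proved by Szymik and Wahl \cite{SW}. Related computations were made by Tanner \cite{Tan} for interval exchange groups, and by Kupers, Lemann, Malkiewich, Miller and Sroka \cite{KLMMS} for scissors automorphism groups. In those groups, subsets of lower dimension are neglected, so that $\Sf$ does not appear. To our knowledge, neither the higher homology of $\PC^{\bowtie}$ nor that of $\widehat{\PC^{\bowtie}}$ had been determined.

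\section{Preliminaries}

\subsection{Tame sets}\label{SubTame}

Let $Z$ be a compact metrizable space. Let $\cL$ be a family of closed subsets of $Z$ which contains $Z$ and all finite subsets, and is stable under finite unions and intersections. We assume that \emph{every member of $\cL$ is homotopy equivalent to a finite CW complex}. A subset of $Z$ is \emph{constructible} if it lies in the Boolean algebra generated by $\cL$.

\begin{Def}
A \emph{tame set} is an infinite constructible subset $X$ of such a pair $(Z,\cL)$. We define $\widehat{\PH}(X)$ as the set of $f\in\mfS(X)$ such that:
\begin{enumerate}
\item $f$ and $f^{-1}$ send constructible subsets of $X$ to constructible subsets;
\item $X$ has a finite partition into constructible sets, each of which is mapped by $f$ homeomorphically onto its image.
\end{enumerate}
This is a group containing $\Sf$. It depends on $(Z,\cL)$, which we omit from the notation.
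\end{Def}

In example (a), we take $Z=[0,1]$ and let $\cL$ consist of the finite unions of points and closed intervals. A continuous injection on an open interval is a homeomorphism onto an open interval, so $\widehat{\PH}(X)=\widehat{\PC^{\bowtie}}$. In (b), we identify $\RR^n$ semialgebraically with the interior of $Z=[0,1]^n$ and let $\cL$ consist of the closed definable subsets of $Z$. These are triangulable, and definable maps are piecewise continuous \cite[Chapters 3 and 8]{vdD}. In (c), we take $Z=X$ and let $\cL$ consist of $Z$ and its finite subsets.

\begin{Lem}\label{LemLayers}
Given finitely many constructible sets, there is a chain $\varnothing=Z_0\subset\dots\subset Z_m=Z$ in $\cL$ such that each of the given sets is a union of layers $L_i=Z_i\setm Z_{i-1}$.
\end{Lem}

\begin{proof}
The given sets are Boolean combinations of members of a finite sublattice $\cL_0\subset\cL$ containing $\varnothing$ and $Z$. Take a maximal chain in $\cL_0$. For $Y\in\cL_0$, the set $Z_{i-1}\cup(Z_i\cap Y)$ equals $Z_{i-1}$ or $Z_i$. Hence $L_i$ is disjoint from $Y$ or contained in $Y$.
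\end{proof}

\subsection{Partitions}

Fix a tame set $X$. In this subsection and in Section \ref{SecPhi}, a \emph{partition} is a finite partition of $X$ into nonempty locally compact constructible sets, called its \emph{pieces}. For a partition $\cP$, we denote by $X_\cP$ the set $X$ with the topology of the disjoint union of the pieces.

\begin{Def}
The category $\cW$ has the partitions as objects. A morphism $\cQ\to\cP$ is an element $g\in\widehat{\PH}(X)$ which maps each piece of $\cQ$ homeomorphically onto a subset of a piece of $\cP$.

The twisted arrow category $\cT$ has the morphisms of $\cW$ as objects. A morphism from $g:\cQ\to\cP$ to $g':\cQ'\to\cP'$ is a pair $(a:\cQ\to\cQ',\ b:\cP'\to\cP)$ such that $g=bg'a$.
\end{Def}

We regard a group as a category with one object, and write $|\cC|$ for the realization of the nerve of a category $\cC$.

\begin{Lem}\label{LemModel}
The functor $\cT\to\widehat{\PH}(X)$, $(a,b)\mapsto a$, induces a homotopy equivalence $|\cT|\to B\widehat{\PH}(X)$.
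\end{Lem}

\begin{proof}
This functor is the composite of the source functor $s:\cT\to\cW$ and the forgetful functor $\pi:\cW\to\widehat{\PH}(X)$. We apply Quillen's Theorem A \cite{Qui} to both.

The comma category $\pi/*$ has as objects the pairs $(\cP,h)$ with $h\in\widehat{\PH}(X)$. There is a morphism $(\cQ,h')\to(\cP,h)$ exactly when $h^{-1}h'$ is a morphism $\cQ\to\cP$, and it is then unique. Consider finitely many objects $(\cP_i,h_i)$. Layers are locally compact, so Lemma \ref{LemLayers} gives a partition $\cQ$ such that each $h_i^{-1}$ is a morphism $\cQ\to\cP_i$. Then $(\cQ,\Id)$ maps to all these objects. So $\pi/*$ is a nonempty codirected preorder, hence contractible.

The comma category $\cQ_0\backslash s$ has as objects the pairs $(c:\cQ_0\to\cQ,\ g:\cQ\to\cP)$. The pairs $(c,\Id)$ and $(\Id,gc)$ define natural morphisms $(c,g)\leftarrow(\Id,gc)\to(\Id,\Id)$. So this category is contractible too.
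\end{proof}

\subsection{Spaces of finite type}

We call \emph{lc space} a second countable locally compact Hausdorff space $E$. Its one-point compactification $E^+$ is compact metrizable, and is pointed at infinity. Let $D(E)$ be the spectrum whose $n$th space is $\Map_*(E^+,S^n)$. We say that $E$ is \emph{of finite type} if $D(E)$ is stably equivalent to a finite spectrum.

\begin{Lem}\label{LemFinite}
Let $A$ be a closed subset of an lc space $A'$.
\begin{enumerate}
\item Let $E$ be an lc space and $A^+\to E^+$ a pointed map. Then the pushout $A'^+\cup_{A^+}E^+$ is $M^+$ for an lc space $M$, and $D$ sends this pushout square to a homotopy pullback square.
\item If two of $A$, $A'$ and $A'\setm A$ are of finite type, so is the third.
\item Every locally compact constructible set is of finite type.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The pushout is a Hausdorff quotient of a compact metrizable space, so it is compact metrizable. The functor $\Map_*(-,S^n)$ turns the square into a pullback. The restriction $\Map_*(A'^+,S^n)\to\Map_*(A^+,S^n)$ is a Serre fibration. Indeed $S^n$ is an absolute neighbourhood retract, so Borsuk's homotopy extension theorem applies to the pairs $(A'^+\times[0,1]^k,A^+\times[0,1]^k)$. The square of spectra is thus a homotopy pullback levelwise, hence stably.

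(2) For $E=\varnothing$, (1) gives a fibre sequence $D(A'\setm A)\to D(A')\to D(A)$.

(3) If a compact metrizable space $Y$ is homotopy equivalent to a finite complex $Y'$, then $D(Y)$ is the Spanier--Whitehead dual of $\Sigma^\infty Y'_+$. So the members of $\cL$ are of finite type, and by (2) so are all layers. Let $S$ be locally compact and constructible, and take a chain for $S$ as in Lemma \ref{LemLayers}. The sets $S\cap Z_i$ are closed in $S$, and their successive differences are layers or empty. We conclude by (2) and induction.
\end{proof}

\subsection{Algebraic $K$-theory}

We use categories with cofibrations in the sense of Waldhausen \cite{Wal85}, always with the isomorphisms as weak equivalences. Such a category $\cC$ has a $K$-theory space $K(\cC)=\Omega|iS_\bullet\cC|$, where $i$ denotes the subcategory of isomorphisms. It is an infinite loop space whose addition is induced by the coproduct. There is a map $|i\cC|\to K(\cC)$, strictly natural with respect to exact functors. We need three classical results.

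\begin{itemize}
\item[(K1)] \emph{Additivity} \cite[1.3.2 and 1.4.2]{Wal85}. Let $r'\rightarrowtail r\twoheadrightarrow r''$ be a natural cofibre sequence of exact functors. Assume that $rA\cup_{r'A}r'A'\to rA'$ is a cofibration for every cofibration $A\to A'$. Then $K(r)\simeq K(r')+K(r'')$.

\item[(K2)] \emph{Barratt--Priddy--Quillen} \cite{BP,Seg}. Let $\Fin$ be the category of finite pointed sets, with the injections as cofibrations. Its $K$-theory spectrum is the sphere spectrum $\bS$, so $K(\Fin)\simeq QS^0$. For a finite set $F$, let $\beta_F:B\mfS(F)\to QS^0$ be given by the action on $F^+$. After translation to $Q_0S^0$, these maps induce an isomorphism $\varinjlim_F H_*(\mfS(F))\to H_*(Q_0S^0)$, where $F$ runs over the finite subsets of any infinite set. (The case of an uncountable set follows from the countable one by a direct limit.)

\item[(K3)] \emph{The trace} (\cite{Wal79}; see also \cite{BHM} and \cite[\S 10]{BGT}). Let $A(*)$ be the $K$-theory spectrum of the $\infty$-category of finite spectra. There is a map of spectra $A(*)\to\bS$ sending the class of $\bS$ to $1\in\pi_0\bS$.
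\end{itemize}

Let $\cK$ be the category of lc spaces of finite type, a morphism from $E$ to $E'$ being a pointed continuous map $E^+\to E'^+$. Equivalently, a morphism is a proper continuous map from an open subset of $E$ to $E'$. The cofibrations are the injective maps $E^+\to E'^+$, that is, the closed embeddings $E\to E'$. The zero object is $\varnothing$. To keep categories small, we take all underlying sets inside one sufficiently large set.

In Lemma \ref{LemFinite}(1), the space $E$ is closed in $M$ with complement $A'\setm A$. So $M$ is of finite type when $A$, $A'$ and $E$ are, and $\cK$ is a category with cofibrations. The finite discrete spaces form a copy of $\Fin$ in $\cK$.

\begin{Prop}\label{PropTrace}
There is an infinite loop map $\tr:K(\cK)\to QS^0$ whose restriction to $K(\Fin)\simeq QS^0$ is homotopic to the identity.
\end{Prop}

\begin{proof}
Send $E$ to the Spanier--Whitehead dual of $D(E)$. This is a functor from $\cK$ to the $\infty$-category of finite spectra. It preserves the zero object and, by Lemma \ref{LemFinite}(1), pushouts along cofibrations. It is therefore exact in the sense of \cite{Bar}, and induces a map from the $K$-theory spectrum of $\cK$ to $A(*)$. Compose with (K3). The one-point space is sent to $\bS$, so the restriction to $\Fin$ gives a self-map of the sphere spectrum of degree $1$. Such a map is homotopic to the identity.
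\end{proof}

\section{Construction of the total signature}\label{SecPhi}

\subsection{Definitions}

For a map $p:E\to X$ and a subset $S$ of $Z$, we write $E_S=p^{-1}(S\cap X)$.

\begin{Def}
Let $\cP$ be a partition. An object of the category $\cR(\cP)$ is a pair $(E,p)$, where $E$ is an lc space and $p:E\to X_\cP$ is continuous, such that $E_S$ is of finite type for every locally compact constructible set $S$ contained in a piece of $\cP$. A morphism $(E,p)\to(E',p')$ is a pointed continuous map $u:E^+\to E'^+$ with $p'u=p$ on $u^{-1}(E')$. It is a cofibration if it is injective.
\end{Def}

Such a set $S$ is locally closed in $X_\cP$, so $E_S$ is indeed an lc space.

\begin{Lem}\label{LemWald}
The category $\cR(\cP)$ is a category with cofibrations, and forgetting $p$ is an exact functor $\cR(\cP)\to\cK$. If $S$ is constructible and $S\cap X$ is locally closed in $X_\cP$, then $r_S:(E,p)\mapsto(E_S,p)$ is an exact endofunctor of $\cR(\cP)$.
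\end{Lem}

\begin{proof}
Let $A\to A'$ be a cofibration and $A\to E$ a morphism, and form $M$ as in Lemma \ref{LemFinite}. The structure maps of $A'$ and $E$ induce a map $M\to X_\cP$. It is continuous, because the quotient map $A'^+\sqcup E^+\to M^+$ remains a quotient map over the open subset $M$. For $S$ as in the definition, $E_S$ is closed in $M_S$ with complement $A'_S\setm A_S$, so $M_S$ is of finite type. Thus $M$ is a pushout in $\cR(\cP)$, and $E\to M$ is a cofibration. Every object is the topological sum of its parts over the pieces, so it is of finite type. This proves the first sentence.

Now let $S$ be as in the statement. Its intersection with a locally compact constructible subset of a piece is again such a subset, so $r_S$ sends objects to objects. A proper map over $X_\cP$ remains proper after restriction over $S$, so $r_S$ is a functor. It preserves cofibrations. Finally $(A'_S)^+\cup_{(A_S)^+}(E_S)^+\to(M_S)^+$ is a continuous bijection of compact Hausdorff spaces, so $r_S$ preserves pushouts along cofibrations.
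\end{proof}

\begin{Def}
Let $g:\cQ\to\cP$ be a morphism of $\cW$. The \emph{gluing functor} $g_!:\cR(\cQ)\to\cR(\cP)$ and the \emph{cutting functor} $g^*:\cR(\cP)\to\cR(\cQ)$ are given by
\[
g_!(E,p)=(E,gp),\qquad g^*(E,p)=\Big(\bigsqcup_{T\in\cQ}E_{g(T)},\ g^{-1}p\Big).
\]
Here the disjoint union is the set $E$ itself, with the topology of the sum of the subspaces $E_{g(T)}$. Neither functor changes the map of sets underlying a morphism.
\end{Def}

Let us check that these are objects. If $S$ is a locally compact constructible subset of a piece of $\cP$, then $(gp)^{-1}(S)$ is the topological sum of the spaces $p^{-1}(T\cap g^{-1}(S))$ for $T\in\cQ$. Each $T\cap g^{-1}(S)$ is constructible and locally closed in $T$, so these spaces are of finite type. For $g^*$, the map $g^{-1}p$ is continuous because $g:T\to g(T)$ is a homeomorphism. For the same reason, if $S\subset T$ is locally compact and constructible then so is $g(S)$, and the part of $g^*(E,p)$ over $S$ is $E_{g(S)}$.

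The functor $g_!$ is exact because it does not change the spaces. The functor $g^*$ is exact by Lemma \ref{LemWald} applied to the sets $g(T)$. Identities induce identity functors, and the definitions give the following equalities of functors:
\begin{equation}\label{EqStrict}
(gh)_!=g_!h_!,\qquad (gh)^*=h^*g^*,\qquad g^*g_!=\Id.
\end{equation}
The last one holds because an object of $\cR(\cQ)$ is already the topological sum of its parts over the pieces of $\cQ$.

\begin{Def}
Let $\cU(\cP)\subset i\cR(\cP)$ be the full subgroupoid of those $(E,p)$ for which $p$ is a homeomorphism.
\end{Def}

It contains $(X_\cP,\Id)$ by Lemma \ref{LemFinite}(3). There is exactly one morphism between any two of its objects, so $|\cU(\cP)|$ is contractible. The functor $g^*$ sends $\cU(\cP)$ into $\cU(\cQ)$.

\subsection{Proof of Theorem \ref{ThmMain}}

Cutting preserves the groupoids $\cU(\cP)$, while gluing commutes with the forgetful functors to $\cK$. The next lemma lets us combine these two facts.

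\begin{Lem}\label{LemCut}
For every morphism $g:\cQ\to\cP$, the map $K(g_!)$ is a homotopy equivalence.
\end{Lem}

\begin{proof}
By \eqref{EqStrict} it suffices to prove $K(g_!g^*)\simeq\Id$. Choose a chain as in Lemma \ref{LemLayers} such that every $g(T)$, $T\in\cQ$, is a union of layers. Inclusion and collapse give natural cofibre sequences
\[
r_{Z_{i-1}}\rightarrowtail r_{Z_i}\twoheadrightarrow r_{L_i}
\]
of exact endofunctors of $\cR(\cP)$. For a closed embedding $A\subset A'$, the subsets $A_{Z_i}$ and $A'_{Z_{i-1}}$ of $A'_{Z_i}$ meet exactly in $A_{Z_{i-1}}$. So the map appearing in (K1) is injective, that is, a cofibration. By induction,
\[
\Id\simeq\sum_{i=1}^m K(r_{L_i}).
\]
Each layer is disjoint from $X$ or contained in a single $g(T)$. Hence $g_!g^*$ does not change the topology of $E_{L_i}$, which means that $r_{L_i}g_!g^*=r_{L_i}$. Therefore
\[
K(g_!g^*)\simeq\sum_i K(r_{L_i}g_!g^*)=\sum_iK(r_{L_i})\simeq\Id.\qedhere
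\]
\end{proof}

We define three functors from $\cT$ to spaces. On an object $g:\cQ\to\cP$ they are
\[
U(g)=|\cU(\cP)|,\qquad K^*(g)=K(\cR(\cP)),\qquad K_!(g)=K(\cR(\cQ)).
\]
A morphism $(a,b)$ acts by $b^*$ on the first two and by $a_!$ on the third. The inclusions $\cU(\cP)\subset i\cR(\cP)$ give a natural transformation $U\to K^*$. The maps $K(g_!)$ form a natural transformation $\theta:K_!\to K^*$, since $g=bg'a$ and \eqref{EqStrict} imply
\[
b^*g_!=b^*b_!g'_!a_!=g'_!a_!.
\]
The forgetful functors give a natural transformation from $K_!$ to the constant functor $K(\cK)$. Passing to homotopy colimits, we obtain
\begin{equation}\label{EqZigzag}
|\cT|\xleftarrow{\ \simeq\ }\hocolim_\cT U\longrightarrow\hocolim_\cT K^*\xleftarrow[\theta]{\ \simeq\ }\hocolim_\cT K_!\longrightarrow K(\cK)\xrightarrow{\ \tr\ }QS^0.
\end{equation}
The first backward arrow is a weak equivalence because each $U(g)$ is contractible. The second is one by Lemma \ref{LemCut}. By Lemma \ref{LemModel}, the diagram \eqref{EqZigzag} determines a homotopy class of maps $B\widehat{\PH}(X)\to QS^0$. The source is connected, and we let $\Phi$ be the translate with values in $Q_0S^0$.

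\begin{Lem}\label{LemRestr}
For every nonempty finite subset $F\subset X$, the restriction of $\Phi$ to $B\mfS(F)$ is homotopic to the translate of $\beta_F$ with values in $Q_0S^0$.
\end{Lem}

\begin{proof}
Put $\Gamma=\mfS(F)$, and use Lemma \ref{LemLayers} to choose a partition $\cP$ having $F$ as a piece. The inclusion $\Gamma\to\widehat{\PH}(X)$ lifts to a functor $\Gamma\to\cT$, which sends the unique object to $\Id:\cP\to\cP$ and $\sigma$ to $(\sigma,\sigma^{-1})$. We restrict \eqref{EqZigzag} along this functor. Then $\theta$ becomes the identity, and $\sigma$ acts on each term by $(E,p)\mapsto(E,\sigma p)$. Up to translation, the restriction of $\Phi$ is thus
\[
B\Gamma\xleftarrow{\ \simeq\ }|\cU(\cP)|_{h\Gamma}\longrightarrow|i\cK|\longrightarrow K(\cK)\xrightarrow{\ \tr\ }QS^0,
\]
where the map from the homotopy orbit space to $|i\cK|$ forgets $p$.

The components of $|i\cK|$ are aspherical, so the resulting map $B\Gamma\to|i\cK|$ is determined by its effect on fundamental groups. The loop at $(X_\cP,\Id)$ corresponding to $\sigma$ is given by the unique isomorphism $(X_\cP,\sigma)\to(X_\cP,\Id)$, whose underlying homeomorphism is $\sigma$. So $B\Gamma\to|i\cK|$ is given by the natural action of $\Gamma$ on $X_\cP$.

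Now $X_\cP$ is the coproduct in $\cK$ of $F$ and of $X_\cP\setm F$, on which $\Gamma$ acts trivially. Hence the map $B\Gamma\to K(\cK)$ is the sum of a constant map and of $\beta_F:B\Gamma\to K(\Fin)\to K(\cK)$. We conclude by Proposition \ref{PropTrace}.
\end{proof}

Since $H_*(\Sf)=\varinjlim_FH_*(\mfS(F))$, Lemma \ref{LemRestr} and (K2) prove Theorem \ref{ThmMain}. \qed

\begin{proof}[Proof of Corollary \ref{CorMain}]
Let $\varphi$ be the restriction of $\Phi$ to $B\Sf$. By universal coefficients, $\varphi^*$ is an isomorphism in cohomology with coefficients in $A$. Then $(\Phi|_{B\widehat G})^*\circ(\varphi^*)^{-1}$ is a section of the restriction map. This proves (1).

The projection and $\Phi$ define a map $B\widehat G\to BG\times Q_0S^0$ over $BG$, which induces $\varphi$ on homotopy fibres. It gives an isomorphism between the $E^2$ pages of the Serre spectral sequences, hence an isomorphism in homology. The map $\Id\times\varphi:BG\times B\Sf\to BG\times Q_0S^0$ is also an isomorphism in homology. This proves (2).
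\end{proof}

\begin{Rem}\label{RemSharp}
The hypothesis on the homotopy types of the members of $\cL$ cannot be dropped. Let $X=Z$ be a convergent sequence together with its limit, and let $\cL$ consist of $Z$ and its finite subsets. The resulting group is all of $\mfS(X)$, to which the signature does not extend, by Vitali's observation recalled in \cite{Lac}.

The restriction map in Corollary \ref{CorMain}(1) need not be injective. Let $f$ be a semialgebraic bijection of $\I$. On each side of each point $x$ we have $|f(x\pm t)-\lim_{s\downarrow0}f(x\pm s)|\sim ct^q$ as $t\downarrow0$, with $c>0$ and $q\in\QQ_{>0}$. All but finitely many of these exponents equal $1$, and they multiply under composition of germs. Their product is a homomorphism to $\QQ_{>0}^\times$ which is trivial on $\Sf$ and takes the value $2$ on $x\mapsto x^2$.
\end{Rem}

\section{Homology of $\widehat{\PC^{\bowtie}}$ and of some subgroups}\label{SecPC}

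The second assertions of Theorems \ref{ThmPC} and \ref{ThmAff} follow from the first ones by the next lemma.

\begin{Lem}\label{LemHS}
Let $N$ be $\Sf$ or $\Af$, and let $\Gamma$ be a subgroup of $\mfS(X)$ containing $N$. If $\Gamma/N$ is acyclic, then $H_*(N)\to H_*(\Gamma)$ is an isomorphism.
\end{Lem}

\begin{proof}
On any finite subset of $N$, conjugation by an element of $\mfS(X)$ agrees with conjugation by some element of $\Af$. So $\Gamma/N$ acts trivially on $H_*(N)$. The terms $H_p(\Gamma/N;H_q(N))$ of the Hochschild--Serre spectral sequence therefore vanish for $p>0$, and equal $H_q(N)$ for $p=0$.
\end{proof}

\subsection{Groupoids of germs}

An \emph{ample groupoid} $\cG$ is an \'etale groupoid whose unit space is locally compact, Hausdorff and totally disconnected. As in \cite{Li}, $\cG$ itself need not be Hausdorff or second countable. Let $\cG^{(n)}$ be the space of composable $n$-tuples. Let $C_n(\cG)$ be the group of functions $\cG^{(n)}\to\ZZ$ generated by the indicator functions of compact open Hausdorff subsets. Summation along the fibres of the simplicial operators makes $C_\bullet(\cG)$ a simplicial abelian group, and its homology is by definition $H_*(\cG)$.

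The groupoid is \emph{purely infinite minimal} if, for all nonempty compact open sets of units $U$ and $V$, some compact open bisection has source $U$ and range contained in $V$. We denote by $\mathbf F(\cG,U)$ the group of compact open bisections with source and range $U$. We will use the following two results.

\begin{Thm}[Li {\cite[Corollary D and Theorem F]{Li}}]\label{ThmLi}
Let $\cG$ be a purely infinite minimal ample groupoid whose unit space has no isolated point. If $H_n(\cG)=0$ for all $n\geq0$, then $\mathbf F(\cG,U)$ is acyclic for every nonempty compact open set of units $U$.
\end{Thm}

\begin{Thm}[McDuff \cite{McD}; see also {\cite[Theorem C]{FMN}}]\label{ThmMcD}
The discrete group $\Homeo^+([0,1])\cong\Homeo^+(\RR)$ is acyclic.
\end{Thm}

Let $\Omega=\{x^+:0\leq x<1\}\cup\{x^-:0<x\leq1\}$ be the interval with its points doubled. It is a compact Hausdorff space without isolated points, with a basis of compact open sets
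\[
\langle a,b\rangle=\{x^+:a\leq x<b\}\cup\{x^-:a<x\leq b\},\qquad 0\leq a<b\leq1.
\]
A homeomorphism $[a,b]\to[c,d]$ induces a homeomorphism $\langle a,b\rangle\to\langle c,d\rangle$. Let $\cG^{\bowtie}$ be the ample groupoid of germs of these maps, and $\cG^+$ the subgroupoid given by the increasing ones. Both are purely infinite minimal, since a finite union of intervals can be shrunk into any interval.

By compactness, an element of $\mathbf F(\cG^{\bowtie},\Omega)$ is given by two subdivisions of $[0,1]$ into the same number of intervals, a matching of these intervals, and homeomorphisms between matched intervals, all up to further subdivision. This is the same as an element of $\PC^{\bowtie}$. So $\mathbf F(\cG^{\bowtie},\Omega)=\PC^{\bowtie}$, and likewise $\mathbf F(\cG^+,\Omega)=\PC^+$.

\begin{Def}
An \emph{$n$-arc} over $[a,b]$, where $0\leq a<b\leq1$, is a set
\[
\gamma=\{(x,f_1(x),\dots,f_n(x)):a\leq x\leq b\}\subset[0,1]^{n+1}
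\]
with each $f_i$ continuous and strictly monotone. It is \emph{increasing} if all the $f_i$ are.
\end{Def}

An $n$-arc is the same as a chain of $n$ composable homeomorphisms between closed intervals. Its germs at the points of $\langle a,b\rangle$ form a compact open Hausdorff subset of $(\cG^{\bowtie})^{(n)}$, whose indicator function we denote by $[\gamma]$. These subsets form a basis of the topology. Every compact open Hausdorff subset is a finite disjoint union of them: cover it by finitely many basic subsets, which are then clopen in it, and subdivide. So the $[\gamma]$ generate $C_n(\cG^{\bowtie})$, and those with $\gamma$ increasing generate $C_n(\cG^+)$. Faces and degeneracies act on arcs by omitting and repeating a coordinate.

\subsection{Proof of Theorem \ref{ThmPC}}

We resolve $C_n(\cG^+)$ by marking points on arcs. A similar device appears in Jekel's work on pseudogroups of the line \cite{Jek}.

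For $k\geq1$ and $n\geq0$, let $B_{k,n}$ be the free abelian group on the tuples $(\gamma;z_0,\dots,z_k)$, where $\gamma$ is an increasing $n$-arc with endpoints $z_0$ and $z_k$, and $z_0<\dots<z_k$ are points of $\gamma$. For $k\geq2$, put $\delta=\sum_{i=0}^k(-1)^i\delta_i:B_{k,n}\to B_{k-1,n}$. Here $\delta_i$ omits $z_i$, and for $i=0$ or $i=k$ it also shortens $\gamma$ to the new endpoint. Then $\delta^2=0$.

\begin{Lem}\label{LemRes}
The sequence $\cdots\to B_{2,n}\to B_{1,n}\to C_n(\cG^+)\to0$, in which $(\gamma;z_0,z_1)$ is sent to $[\gamma]$, is exact.
\end{Lem}

\begin{proof}
For a finite set $F\subset[0,1]$, let $B^F_{\bullet,n}$ be the subcomplex spanned by the tuples whose marked points all have their first coordinate in $F$. Filter it by the number $\ell$ of subarcs into which $F$ cuts $\gamma$. The maps $\delta_0$ and $\delta_k$ lower $\ell$, and the other $\delta_i$ preserve $\gamma$. So the associated graded complex is a direct sum indexed by arcs. The summand of $\gamma$ has as a basis all subsets of its $\ell-1$ interior cutting points. For $\ell\geq2$ it is, up to shift and sign, the augmented chain complex of a simplex, which is exact. For $\ell=1$ it is $\ZZ$ in degree $1$. Hence $B^F_{\bullet,n}$ has no homology in degrees $k\geq2$. The same is true of the directed union $B_{\bullet,n}$.

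The map $B_{1,n}\to C_n(\cG^+)$ is onto. It vanishes on $\delta B_{2,n}$, which is generated by the relations identifying an arc with the sum of two subarcs subdividing it. Conversely, suppose that a finite sum $\sum m_j[\gamma_j]$ is the zero function. Every $\omega\in\Omega$ has a neighbourhood $\langle a,b\rangle$ with two properties: it is contained in or disjoint from the domain of each $\gamma_j$, and arcs $\gamma_j$ having the same germ at $\omega$ coincide over $[a,b]$. For each germ at $\omega$, the corresponding $m_j$ add up to zero. So the formal sum of the restrictions of the $m_j\gamma_j$ to $[a,b]$ is zero. Cover $\Omega$ by finitely many such neighbourhoods, and subdivide the $\gamma_j$ at all their endpoints. The formal sum $\sum m_j\gamma_j$ then becomes zero, so it lies in $\delta B_{2,n}$.
\end{proof}

\begin{Prop}\label{PropPlus}
We have $H_n(\cG^+)=0$ for all $n\geq0$.
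\end{Prop}

\begin{proof}
Omitting a coordinate commutes with $\delta$, so $B_{\bullet,\bullet}$ is a first quadrant double complex. By Lemma \ref{LemRes}, its total complex computes $H_*(\cG^+)$ up to a shift of degree.

Fix $k$. Consider the discrete groupoid whose objects are the sequences $t_0<\dots<t_k$ in $[0,1]$, and whose morphisms are the increasing homeomorphisms $[t_0,t_k]\to[t'_0,t'_k]$ sending each $t_i$ to $t'_i$. The complex $B_{k,\bullet}$ is the chain complex of its nerve. This groupoid is connected, with vertex group $\Homeo^+([0,1])^k$, which is acyclic by Theorem \ref{ThmMcD} and the K\"unneth formula. So the homology of $B_{k,\bullet}$ is $\ZZ$, in degree $0$.

On these copies of $\ZZ$, the map $\delta$ from degree $k$ to degree $k-1$ is multiplication by $\sum_{i=0}^k(-1)^i$. We get the complex
\[
\cdots\xrightarrow{\ 0\ }\ZZ\xrightarrow{\ 1\ }\ZZ\xrightarrow{\ 0\ }\ZZ\xrightarrow{\ 1\ }\ZZ\longrightarrow0,
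\]
whose last copy of $\ZZ$ is in degree $k=1$. It is exact, so the total complex is exact.
\end{proof}

\begin{Prop}\label{PropFlip}
We have $H_n(\cG^{\bowtie})=0$ for all $n\geq0$.
\end{Prop}

\begin{proof}
Let $R$ be the group of order $2$ generated by $x\mapsto1-x$. The group $R^{n+1}$ acts coordinatewise on $n$-arcs, and its diagonal subgroup preserves the increasing ones. Sorting germs by their orientations splits $(\cG^{\bowtie})^{(n)}$ into $2^n$ clopen sets. They are the translates of $(\cG^+)^{(n)}$, indexed by the cosets of the diagonal in $R^{n+1}$. Hence $e\otimes[\gamma]\mapsto[e\gamma]$ is an isomorphism
\[
\ZZ[R^{n+1}]\otimes_{\ZZ[R]}C_n(\cG^+)\longrightarrow C_n(\cG^{\bowtie}).
\]
It commutes with omitting and repeating coordinates. So $C_\bullet(\cG^{\bowtie})$ is the diagonal of the bisimplicial abelian group $(p,q)\mapsto\ZZ[R^{p+1}]\otimes_{\ZZ[R]}C_q(\cG^+)$. For fixed $p$ the module $\ZZ[R^{p+1}]$ is free over $\ZZ[R]$, so the complex in the variable $q$ is exact by Proposition \ref{PropPlus}. The total complex is therefore exact, and by the Eilenberg--Zilber theorem so is the diagonal.
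\end{proof}

By these two propositions and Theorem \ref{ThmLi}, the groups $\PC^+$ and $\PC^{\bowtie}$ are acyclic. Lemma \ref{LemHS} completes the proof of Theorem \ref{ThmPC}. \qed

\begin{Coro}
The total signature $B\widehat{\PC^{\bowtie}}\to Q_0S^0$ and the inclusion $\Af\to\Ker(\eps)$ induce isomorphisms in homology. The Schur multipliers of $\widehat{\PC^{\bowtie}}$ and of $\Ker(\eps)$ have order $2$. Every central extension of $\Sf$ is the restriction of a central extension of $\widehat{\PC^{\bowtie}}$, which is unique up to equivalence.
\end{Coro}

\begin{proof}
For the total signature, combine Theorems \ref{ThmMain} and \ref{ThmPC}. For $\Ker(\eps)$, apply Lemma \ref{LemHS}, noting that $\Ker(\eps)/\Af\cong\PC^{\bowtie}$. The second sentence follows from Schur's computation $H_2(\Sf)\cong H_2(\Af)\cong\ZZ/2\ZZ$. The third expresses that restriction is bijective on $H^2$ with any trivial coefficients.
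\end{proof}

\section{About piecewise affine groups}\label{SecAff}

Here we prove Theorem \ref{ThmAff}. A bijection between polyhedral sets is \emph{piecewise affine} if it is affine on each member of a finite partition into open simplices. If such a partition of $Y$ has $n_j$ simplices of dimension $j$, then $\chi(Y)=\sum(-1)^jn_j$ does not depend on the partition \cite[Chapter 4]{vdD}. It is additive, and invariant under piecewise affine bijections. The following lemma is due to Schanuel \cite{Sch}; we recall the proof.

\begin{Lem}\label{LemSch}
If two nonempty polyhedral sets have the same dimension and the same $\chi$, there is a piecewise affine bijection between them.
\end{Lem}

\begin{proof}
Let $m$ be the dimension, and take partitions with $n_j$ and $n'_j$ open $j$-simplices. For $j\geq1$, bisecting an open $j$-simplex through the midpoint of an edge raises both $n_j$ and $n_{j-1}$ by one. For $j=m,\dots,1$ in turn, the numbers $n_j$ and $n'_j$ are positive, and we bisect $j$-simplices, at least once on each side, so as to make them equal. At the end $n_0=n'_0$ as well, by equality of $\chi$. We then match the simplices affinely.
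\end{proof}

For $k\geq1$, let $\Omega_k$ be the Stone space of the Boolean ring of polyhedral subsets of $\RR^k$ modulo those of dimension less than $k$. It is locally compact and has no isolated point. A polyhedral set $Y\subset\RR^k$ defines a compact open set $\langle Y\rangle$. The affine group $\Aff_k$ acts on $\Omega_k$, and we let $\cG_k$ be the transformation groupoid. It is purely infinite minimal because $\Aff_k$ contains the homotheties.

The groups $\mathbf F(\cG_k,\langle Y\rangle)$ are scissors automorphism groups with scalings, of the kind studied in \cite{KLMMS}, and we claim no novelty for the next proposition. Its proof uses homotheties in a way that is classical in scissors congruence \cite{Dup}.

\begin{Prop}\label{PropAff}
For every $k$-dimensional polyhedral set $Y\subset\RR^k$, $k\geq1$, the group $\mathbf F(\cG_k,\langle Y\rangle)$ is acyclic.
\end{Prop}

\begin{proof}
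Put $M_k=C_c(\Omega_k,\ZZ)$. The complex $C_\bullet(\cG_k)$ is the bar complex computing $H_*(\Aff_k;M_k)$. By Theorem \ref{ThmLi} we must show that this homology vanishes. Let $\Gamma_k=\RR^k\rtimes\ZZ$ be the group of maps $x\mapsto2^mx+v$. It is normal in $\Aff_k$, so by the Hochschild--Serre spectral sequence it suffices to prove $H_*(\Gamma_k;M_k)=0$. We argue by induction on $k$.

Consider the augmented complex of polyhedral chains of $\RR^k$,
\begin{equation}\label{EqPoly}
0\to P_k\to\dots\to P_1\to P_0\to\ZZ\to0.
\end{equation}
Here $P_0=\ZZ[\RR^k]$. For $j\geq1$, the group $P_j$ is the direct sum, over the $j$-dimensional affine subspaces, of copies of $M_j$ twisted by orientation. The complex is exact, since it is the direct limit of the augmented simplicial chain complexes of linearly triangulated cubes, under subdivision and enlargement.

Each $\Gamma_k$-orbit of $j$-dimensional affine subspaces contains exactly one linear subspace $V$. Its stabilizer is $V\rtimes\ZZ\cong\Gamma_j$, which preserves the orientation of $V$. By Shapiro's lemma and the induction hypothesis, $H_*(\Gamma_k;P_j)=0$ for $0<j<k$.

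Shapiro's lemma also identifies $H_*(\Gamma_k;P_0)\to H_*(\Gamma_k;\ZZ)$ with the map $H_*(\ZZ)\to H_*(\RR^k\rtimes\ZZ)$. For $q\geq1$, the generator of $\ZZ$ acts on the rational vector space $H_q(\RR^k)=\Lambda^q_\QQ\RR^k$ by $2^q$. As $2^q-1$ is invertible, $H_*(\ZZ;H_q(\RR^k))=0$, and so that map is an isomorphism. Thus $\Ker(P_0\to\ZZ)$ has vanishing $\Gamma_k$-homology. By exactness of \eqref{EqPoly}, so has $P_k\cong M_k$. This argument also covers the initial case $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAff}]
Let $d=\dim X$. Let $N_k$ be the normal subgroup of $\widehat{\PAff}(X)$ consisting of the elements whose set of non-fixed points has dimension at most $k$. Then $N_0=\Sf$ and $N_d=\widehat{\PAff}(X)$. Acyclicity is stable under extensions, so by Lemma \ref{LemHS} it suffices to show that $N_k/N_{k-1}$ is acyclic for $1\leq k\leq d$.

This group is the directed union of the images $G(Y)$ of the groups $\widehat{\PAff}(Y)$, where $Y$ runs over the $k$-dimensional polyhedral subsets of $X$. So it suffices to show that each $G(Y)$ is acyclic. Placing the open simplices of a partition of $Y$ disjointly in $\RR^k$, we may assume that $Y\subset\RR^k$. Neglecting the simplices of dimension less than $k$ then gives an injective homomorphism $G(Y)\to\mathbf F(\cG_k,\langle Y\rangle)$.

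We claim that it is onto. An element of the target is represented by a piecewise affine bijection $Y\setm Y_1\to Y\setm Y_2$, with $Y_1$ and $Y_2$ polyhedral subsets of $Y$ of dimension less than $k$. Removing one more open $(k-1)$-simplex from the domain, we may assume that $Y_1$ and $Y_2$ are nonempty of dimension exactly $k-1$. By additivity, $\chi(Y_1)=\chi(Y_2)$. Lemma \ref{LemSch} gives a piecewise affine bijection $Y_1\to Y_2$, which completes our map to an element of $\widehat{\PAff}(Y)$. This proves the claim, and $G(Y)$ is acyclic by Proposition \ref{PropAff}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} M.~Barratt and S.~Priddy. On the homology of non-connected monoids and their associated groups. \emph{Comment. Math. Helv.}, 47:1--14, 1972.

\bibitem{Bar} C.~Barwick. On the algebraic $K$-theory of higher categories. \emph{J. Topol.}, 9:245--347, 2016.

\bibitem{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada. A universal characterization of higher algebraic $K$-theory. \emph{Geom. Topol.}, 17:733--838, 2013.

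\bibitem{BHM} M.~B\"okstedt, W.-C.~Hsiang and I.~Madsen. The cyclotomic trace and algebraic $K$-theory of spaces. \emph{Invent. Math.}, 111:465--539, 1993.

\bibitem{Cam} J.~Campbell. The $K$-theory spectrum of varieties. \emph{ArXiv:1505.03136}.

\bibitem{CWZ} J.~Campbell, J.~Wolfson and I.~Zakharevich. Derived $\ell$-adic zeta functions. \emph{ArXiv:1703.09855}.

\bibitem{CorNear} Y.~Cornulier. Near actions. \emph{ArXiv:1901.05065}.

\bibitem{CorRea} Y.~Cornulier. Realizations of groups of piecewise continuous transformations of the circle. \emph{ArXiv:1902.06991}.

\bibitem{vdD} L.~van den Dries. \emph{Tame topology and o-minimal structures}. Cambridge University Press, 1998.

\bibitem{Dup} J.~Dupont. \emph{Scissors congruences, group homology and characteristic classes}. World Scientific, 2001.

\bibitem{FMN} F.~Fournier-Facio, N.~Monod and S.~Nariman. The bounded cohomology of transformation groups of Euclidean spaces and discs. With an appendix by A.~Kupers. \emph{ArXiv:2405.20395}.

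\bibitem{Jek} S.~Jekel. A spectral sequence for pseudogroups on $\mathbf R$. \emph{Trans. Amer. Math. Soc.}, 333:741--749, 1992.

\bibitem{Kui} J.~Kuijper. All $K$-theory is squares $K$-theory. \emph{ArXiv:2512.01813}.

\bibitem{KLMMS} A.~Kupers, E.~Lemann, C.~Malkiewich, J.~Miller and R.~Sroka. Scissors automorphism groups I: Homological stability and $K$-theory. \emph{ArXiv:2408.08081}.

\bibitem{Lac} O.~Lacourte. Signature for piecewise continuous groups. \emph{ArXiv:2002.12851}.

\bibitem{Li} X.~Li. Ample groupoids, topological full groups, algebraic $K$-theory spectra and infinite loop spaces. \emph{Forum Math. Pi}, 13, 2025. \emph{ArXiv:2209.08087}.

\bibitem{McD} D.~McDuff. The homology of some groups of diffeomorphisms. \emph{Comment. Math. Helv.}, 55:97--129, 1980.

\bibitem{Qui} D.~Quillen. Higher algebraic $K$-theory I. In \emph{Lecture Notes in Math.} 341, pages 85--147. Springer, 1973.

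\bibitem{Sch} S.~Schanuel. Negative sets have Euler characteristic and dimension. In \emph{Lecture Notes in Math.} 1488, pages 379--385. Springer, 1991.

\bibitem{Seg} G.~Segal. Categories and cohomology theories. \emph{Topology}, 13:293--312, 1974.

\bibitem{SW} M.~Szymik and N.~Wahl. The homology of the Higman--Thompson groups. \emph{Invent. Math.}, 216:445--518, 2019.

\bibitem{Tan} O.~Tanner. Rigidity, generators and homology of interval exchange groups. Preprint, 2023.

\bibitem{Wal79} F.~Waldhausen. Algebraic $K$-theory of topological spaces II. In \emph{Lecture Notes in Math.} 763, pages 356--394. Springer, 1979.

\bibitem{Wal85} F.~Waldhausen. Algebraic $K$-theory of spaces. In \emph{Lecture Notes in Math.} 1126, pages 318--419. Springer, 1985.

\end{thebibliography}

\end{document}
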